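\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\conv}{\operatorname{conv}}

\title[A short proof of magic positivity]
{A short proof of magic positivity for polar duals of
pseudo-symmetric simplicial reflexive polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ohsugi and Tsuchiya recently showed that polar duals of pseudo-symmetric
simplicial reflexive polytopes have magic positive Ehrhart polynomials,
and that no magic coefficient vanishes in the smooth Fano case.
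We give a short proof of this theorem. One application of the residue
theorem writes the Ehrhart polynomial of the dual of a del Pezzo polytope
as a form in $2k(k+1)$ and $k^2+(k+1)^2$, and a reflection shows that the
coefficients of this form are positive. The same computation proves their
theorem on the duals of symmetric edge polytopes of cycles.
\end{abstract}

\maketitle

\section{Introduction}

The Ehrhart polynomial $L_P(k)=|kP\cap\ZZ^d|$ of a full-dimensional
lattice polytope $P\subset\RR^d$ has degree $d$, and it determines the
$h^*$-polynomial through
\[
\sum_{k\ge0}L_P(k)t^k=\frac{h^*(P;t)}{(1-t)^{d+1}};
\]
see \cite{BeckRobins}. The \emph{magic coefficients} $a_0,\ldots,a_d$ and
the \emph{magic transform} $M_P(y)$ of $L_P(k)$ are defined by
\[
L_P(k)=\sum_{j=0}^d a_jk^j(k+1)^{d-j},
\qquad
M_P(y)=\sum_{j=0}^d a_jy^j.
\]
In other words, if $L_P(k)=F(k,k+1)$ for a form $F$ of degree $d$, then
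$M_P(y)=F(y,1)$. In the terminology of Ferroni and Higashitani \cite{FH},
$L_P(k)$ is \emph{magic positive} when no $a_j$ is negative. In that case
$L_P(k)$ has positive coefficients, and $h^*(P;t)$ is real-rooted by a
theorem of Br\"and\'en \cite{Branden}; see \cite[Theorem~4.19]{FH}.
The property has lately been verified for Pitman--Stanley polytopes with
positive parameters \cite{AFM}, for cyclic polytopes on the integral
moment curve \cite{KonoikeCyclic}, and for several classes of generalized
permutohedra \cite{Li,LLYZ}.

This note concerns reflexive polytopes that are \emph{pseudo-symmetric},
meaning that the negative of some facet is again a facet. The smooth Fano
ones were classified by Ewald \cite{Ewald}, and the simplicial ones by
Nill \cite{Nill}. Our aim is a simpler proof of the following theorem
\cite[Theorem~1.2]{OT}.

\begin{Theorem}[Ohsugi--Tsuchiya]\label{thm:main}
If a simplicial reflexive polytope $P$ is pseudo-symmetric, then every
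magic coefficient of $L_{P^\vee}(k)$ is nonnegative. If in addition $P$
is smooth Fano, then every one of them is positive.
\end{Theorem}

The proof also applies to the symmetric edge polytope of the $n$-cycle,
\[
\PP_{C_n}=\conv\bigl(\pm(e_1-e_2),\ldots,\pm(e_{n-1}-e_n),
\pm(e_1-e_n)\bigr),
\]
taken in the lattice of integer vectors with coordinate sum zero.
Konoike \cite{Konoike} asked whether its dual has a magic positive Ehrhart
polynomial and settled the three coefficients at either end. The full
answer is \cite[Theorem~1.4]{OT}.

\begin{Theorem}[Ohsugi--Tsuchiya]\label{thm:cycles}
Every magic coefficient of $L_{\PP_{C_n}^\vee}(k)$, where $n\ge3$, is
positive.
\end{Theorem}

The $h^*$-polynomial of a reflexive polytope is palindromic with
nonnegative coefficients, so it is $\gamma$-positive as soon as it is
real-rooted. Hence, as in \cite{OT}, one obtains the following.

\begin{Corollary}
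The polar duals in Theorems~\ref{thm:main} and~\ref{thm:cycles} are
Ehrhart positive and have real-rooted, $\gamma$-positive
$h^*$-polynomials.
\end{Corollary}

The difficulty in both theorems lies in the slab polytopes
\[
Q_d=\{x\in[-1,1]^d:|x_1+\cdots+x_d|\le1\}\qquad(d\ge2).
\]
The proof in \cite{OT}, which is the only earlier one known to us, expands
$L_{Q_d}(k)$ in powers of $k(k+1)$ by means of divided differences. Passing
from there to the magic basis creates alternating signs. These are removed
by splitting each magic coefficient into local terms, summing with the
Chu--Vandermonde identity, and inverting a Krawtchouk transform, after
which an integral inequality finishes the argument
\cite[Sections~3--5]{OT}.

We instead write $L_{Q_d}(k)$ itself as the integral of a product.
Multiplying out gives, for $d=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$,
\begin{equation}\label{eq:expansion}
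M_{Q_d}(y)=(1+y)^\varepsilon\sum_{I\subseteq\{1,\ldots,m\}}
w_I\,(2y)^{|I|}(1+y^2)^{m-|I|}
\end{equation}
with explicit weights $w_I>0$. No cancellation remains to be controlled,
so divided differences, local terms, hypergeometric summation and
Krawtchouk polynomials are all unnecessary.

The new step is the integral formula behind \eqref{eq:expansion}
(Proposition~\ref{prop:integral}). It comes from the classical
N\"orlund--Rice method for alternating binomial sums \cite{FS}. The other
ingredients are taken from \cite{OT}, and we prove them again in shorter
form. They are the parity count for crosspolytopes
\cite[Proposition~2.4]{OT}, the averaging identity for pseudo-del Pezzo
polytopes \cite[Proposition~6.2]{OT}, and the integral inequality that
gives $w_I>0$, together with the idea of proving it by reflection
\cite[proof of Lemma~5.1]{OT}. As in \cite{OT}, Nill's classification is
quoted without proof.

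Section~\ref{sec:prelim} reduces the problem to $Q_d$.
Section~\ref{sec:expansion} proves \eqref{eq:expansion}, and
Section~\ref{sec:applications} deduces the two theorems.

\section{Preliminaries and reduction}\label{sec:prelim}

Let $P\subset\RR^d$ be a lattice polytope with the origin in its interior,
and let
\[
P^\vee=\{x\in\RR^d:\langle x,p\rangle\le1\text{ for all }p\in P\}
\]
be its polar dual. We call $P$ \emph{reflexive} when $P^\vee$ has integral
vertices, and \emph{smooth Fano} when the vertex set of each facet of $P$
is a basis of $\ZZ^d$. Given a second such polytope $P'\subset\RR^{d'}$,
the \emph{free sum} $P\oplus P'$ is the convex hull of $P\times\{0\}$ and
$\{0\}\times P'$. Its dual is $P^\vee\times(P')^\vee$. Since lattice point
counts multiply under Cartesian products,
\begin{equation}\label{eq:product}
M_{(P\oplus P')^\vee}(y)=M_{P^\vee}(y)\,M_{(P')^\vee}(y).
\end{equation}

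For $d\ge2$, write $\mathbf 1=e_1+\cdots+e_d$ and set
\[
V_d=\conv(\pm e_1,\ldots,\pm e_d,\pm\mathbf 1),
\qquad
\widetilde V_d=\conv(\pm e_1,\ldots,\pm e_d,-\mathbf 1).
\]
These polytopes are reflexive, and $V_d^\vee=Q_d$. For even $d$ they are
the \emph{del Pezzo} and \emph{pseudo-del Pezzo} polytopes. A
\emph{centrally symmetric crosspolytope} is a polytope
$\conv(\pm v_1,\ldots,\pm v_d)$ with $v_1,\ldots,v_d\in\ZZ^d$ linearly
independent.

\begin{Proposition}[{Nill \cite[Theorem~0.1]{Nill}}]\label{prop:nill}
Up to a lattice isomorphism, a pseudo-symmetric simplicial reflexive
polytope is a free sum in which each summand is a centrally symmetric
reflexive crosspolytope, a del Pezzo polytope, or a pseudo-del Pezzo
polytope.
\end{Proposition}

\subsection{Reflexive crosspolytopes}

\begin{Lemma}\label{lem:cross}
Let $R=\conv(\pm v_1,\ldots,\pm v_d)\subset\RR^d$ be a centrally symmetric
reflexive crosspolytope. Then $M_{R^\vee}(y)$ has nonnegative
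coefficients. It equals $(1+y)^d$ if $v_1,\ldots,v_d$ is a basis of
$\ZZ^d$.
\end{Lemma}

\begin{proof}
The map $x\mapsto(\langle x,v_1\rangle,\ldots,\langle x,v_d\rangle)$
carries $R^\vee$ onto $[-1,1]^d$ and $\ZZ^d$ onto a sublattice
$\Gamma\subseteq\ZZ^d$. By reflexivity, $\Gamma$ contains the vertices of
the cube. Taking differences gives $2\ZZ^d\subseteq\Gamma$, so $\Gamma$ is
the disjoint union of the cosets $b+2\ZZ^d$ with
$b\in\Gamma\cap\{0,1\}^d$. For even $k>0$ there are $k$ odd and $k+1$ even
integers in $[-k,k]$, and therefore
\[
L_{R^\vee}(k)=\sum_{b\in\Gamma\cap\{0,1\}^d}k^{|b|}(k+1)^{d-|b|},
\qquad |b|=b_1+\cdots+b_d.
\]
Being true for infinitely many $k$, this is an identity of polynomials.
If the $v_j$ form a basis, then $\Gamma=\ZZ^d$, which gives the last claim.
\end{proof}

\subsection{Pseudo-del Pezzo polytopes}

\begin{Lemma}\label{lem:pseudo}
We have $2M_{\widetilde V_d^\vee}(y)=(1+y)^d+M_{Q_d}(y)$.
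\end{Lemma}

\begin{proof}
The polytope $\widetilde V_d^\vee=\{x\in[-1,1]^d:x_1+\cdots+x_d\ge-1\}$
and its negative have union $[-1,1]^d$ and intersection $Q_d$. Hence
$2L_{\widetilde V_d^\vee}(k)=(2k+1)^d+L_{Q_d}(k)$.
\end{proof}

\section{A positive expansion for the slab polytopes}\label{sec:expansion}

Fix $d=2m+\varepsilon\ge2$ with $\varepsilon\in\{0,1\}$, and put
\[
n=d+1,\qquad c_r=1-\frac{2r}{n}\quad(1\le r\le d).
\]
Then $c_{n-r}=-c_r$, and $0<c_r<1$ for $1\le r\le m$. For
$I\subseteq\{1,\ldots,m\}$, define
\[
w_I=\frac2\pi\int_0^\infty
\prod_{r\in I}\frac{v^2-c_r^2}{v^2+c_r^2}\;\frac{dv}{1+v^2}.
\]

\subsection{An integral formula}

\begin{Proposition}\label{prop:integral}
We have
\begin{equation}\label{eq:integral}
L_{Q_d}(k)=(2k+1)^\varepsilon\,\frac2\pi\int_0^\infty\prod_{r=1}^m
\left(k^2+(k+1)^2+2k(k+1)\,\frac{v^2-c_r^2}{v^2+c_r^2}\right)
\frac{dv}{1+v^2}.
\end{equation}
Consequently, \eqref{eq:expansion} holds.
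\end{Proposition}

\begin{proof}
Each side of \eqref{eq:integral} is a polynomial in $k$, so we may assume
that $k$ is an integer with $k\ge n$. Append to a lattice point of $kQ_d$
the coordinate $-(x_1+\cdots+x_d)$, and then add $k$ to all $n$
coordinates. This is a bijection onto the points of $\{0,\ldots,2k\}^n$
with coordinate sum $nk$. Thus
\begin{equation}\label{eq:alternating}
L_{Q_d}(k)=[t^{nk}]\frac{(1-t^{2k+1})^n}{(1-t)^n}
=\sum_{0\le j<n/2}(-1)^j\binom nj\binom{(n-2j)k-j+d}{d},
\end{equation}
because $nk-j(2k+1)=(n-2j)k-j$ is nonnegative exactly when $j<n/2$. (This
is the formula in \cite[Section~4]{Konoike}.)

Consider the rational function
\begin{align*}
f(z)&=\frac{n!}{z(1-z)(2-z)\cdots(n-z)}\binom{(n-2z)k-z+d}{d}\\
&=\frac{n}{z(n-z)}\prod_{r=1}^{d}\left(1+k\,\frac{n-2z}{r-z}\right).
\end{align*}
The fraction in the first line has residue $(-1)^j\binom nj$ at $z=j$.
So \eqref{eq:alternating} is the sum of the residues of $f$ to the left of
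the line $\operatorname{Re}z=n/2$. The second expression shows that
$f(z)=O(|z|^{-2})$ at infinity. It also shows that $f$ has no pole on this
line, since for even $n$ the factor with $r=n/2$ is the constant $2k+1$.
Closing the line by a large semicircle on the left, and substituting
$z=\frac n2(1+\ii v)$, we obtain
\[
L_{Q_d}(k)=\frac1{2\pi\ii}\int_{n/2-\ii\infty}^{n/2+\ii\infty}f(z)\,dz
=\frac1\pi\int_{-\infty}^\infty
\prod_{r=1}^{d}\frac{c_r+\ii(2k+1)v}{c_r+\ii v}\;\frac{dv}{1+v^2}.
\]
For $1\le r\le m$, the factors indexed by $r$ and $n-r$ have product
\[
\frac{c_r^2+(2k+1)^2v^2}{c_r^2+v^2}
=k^2+(k+1)^2+2k(k+1)\,\frac{v^2-c_r^2}{v^2+c_r^2}.
\]
An unpaired factor occurs exactly when $\varepsilon=1$, and it equals
$2k+1$. The integrand is therefore even in $v$, and \eqref{eq:integral}
follows.

Since $2k+1=k+(k+1)$, the right-hand side of \eqref{eq:integral} is a form
of degree $d$ in $k$ and $k+1$. Replacing these by $y$ and $1$ and
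multiplying out the product gives \eqref{eq:expansion}.
\end{proof}

\subsection{Positivity of the weights}

The following is the reflection argument of \cite[Lemma~5.1]{OT}, written
in logarithmic coordinates.

\begin{Lemma}\label{lem:weights}
We have $w_I>0$ for every $I\subseteq\{1,\ldots,m\}$.
\end{Lemma}

\begin{proof}
Write $c_r=e^{-b_r}$ with $b_r>0$, and substitute $v=e^s$. Then
$(v^2-c_r^2)/(v^2+c_r^2)=\tanh(b_r+s)$. Combining $s$ with $-s$ gives
\[
w_I=\frac1\pi\int_0^\infty
\left(\prod_{r\in I}\tanh(b_r+s)+\prod_{r\in I}\tanh(b_r-s)\right)
\frac{ds}{\cosh s}.
\]
As $\tanh$ is odd and strictly increasing,
$|\tanh(b_r-s)|<\tanh(b_r+s)$ for $s>0$. Hence the integrand is positive.
\end{proof}

\begin{Example}
For $d=4$ we have $c_1=\frac35$ and $c_2=\frac15$. The weights are
$w_\emptyset=1$, $w_{\{1\}}=\frac14$, $w_{\{2\}}=\frac23$ and
$w_{\{1,2\}}=\frac{23}{48}$, so
\[
M_{Q_4}(y)=(1+y^2)^2+\tfrac{11}{6}\,y(1+y^2)+\tfrac{23}{12}\,y^2.
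\]
This gives $L_{Q_4}(1)=51$, the number of points of $\{-1,0,1\}^5$ with
coordinate sum zero.
\end{Example}

\section{Applications}\label{sec:applications}

We begin with the slab polytopes, recovering \cite[Theorem~6.1]{OT}.

\begin{Theorem}\label{thm:blocks}
For $d\ge2$, each of $1,y,\ldots,y^d$ has a positive coefficient in
$M_{V_d^\vee}(y)=M_{Q_d}(y)$ and in $M_{\widetilde V_d^\vee}(y)$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:weights}, every term of the sum in \eqref{eq:expansion}
has nonnegative coefficients. The term $I=\emptyset$ contains
$1,y^2,\ldots,y^{2m}$, and the term $I=\{1\}$ contains
$y,y^3,\ldots,y^{2m-1}$. Multiplying by $(1+y)^\varepsilon$ proves the
claim for $Q_d$. Lemma~\ref{lem:pseudo} then gives it for
$\widetilde V_d^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decompose $P$ as in Proposition~\ref{prop:nill}. By \eqref{eq:product},
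$M_{P^\vee}(y)$ is the product of the magic transforms of the duals of the
summands. These have nonnegative coefficients by Lemma~\ref{lem:cross} and
Theorem~\ref{thm:blocks}, which proves the first assertion.

Now let $P$ be smooth Fano, and let $R=\conv(\pm v_1,\ldots,\pm v_e)$ be a
crosspolytope summand. The linear form that equals $1$ on each $v_j$ and
vanishes on the other summands exposes $\conv(v_1,\ldots,v_e)$ as a face
of $P$. So the $v_j$ belong to a basis of the ambient lattice, and hence
they form a basis of the lattice of $R$. Lemma~\ref{lem:cross} gives
$M_{R^\vee}(y)=(1+y)^e$. Together with Theorem~\ref{thm:blocks}, this shows
that each factor has positive coefficients in all degrees from $0$ to the
dimension of its summand. The product therefore has positive coefficients
in all degrees from $0$ to $\dim P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
The vectors $e_1-e_2,\ldots,e_{n-1}-e_n$ form a basis of the lattice of
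$\PP_{C_n}$, and their sum is $e_1-e_n$. In this basis $\PP_{C_n}$ is
$V_{n-1}$, so Theorem~\ref{thm:blocks} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM}
N.~Avila, L.~Ferroni, and A.~H. Morales,
\emph{Luck and magic for Pitman--Stanley polytopes and parking functions},
arXiv:2603.19194, 2026.

\bibitem{BeckRobins}
M.~Beck and S.~Robins,
\emph{Computing the continuous discretely}, second edition,
Springer, New York, 2015.

\bibitem{Branden}
P.~Br\"and\'en,
\emph{On linear transformations preserving the P\'olya frequency property},
Trans. Amer. Math. Soc. \textbf{358} (2006), 3697--3716.

\bibitem{Ewald}
G.~Ewald,
\emph{On the classification of toric Fano varieties},
Discrete Comput. Geom. \textbf{3} (1988), 49--54.

\bibitem{FH}
L.~Ferroni and A.~Higashitani,
\emph{Examples and counterexamples in Ehrhart theory},
EMS Surv. Math. Sci. (2024), doi:10.4171/EMSS/86.

\bibitem{FS}
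P.~Flajolet and R.~Sedgewick,
\emph{Mellin transforms and asymptotics: finite differences and Rice's
integrals},
Theoret. Comput. Sci. \textbf{144} (1995), 101--124.

\bibitem{Konoike}
M.~Konoike,
\emph{A new class of magic positive Ehrhart polynomials of reflexive
polytopes},
S\'em. Lothar. Combin. \textbf{93B} (2025), Art.~148; arXiv:2409.16648.

\bibitem{KonoikeCyclic}
M.~Konoike,
\emph{Ehrhart polynomials of cyclic polytopes as averages of zonotope
Ehrhart polynomials},
arXiv:2609.28417, 2026.

\bibitem{Li}
S.~Li,
\emph{Magic positivity of Snapper polynomials for matroids},
arXiv:2609.24917, 2026.

\bibitem{LLYZ}
F.~Liu, X.-B. Liu, X.~Yan, and C.~Zhang,
\emph{A matroid approach to the magic positivity of generalized
permutohedra},
arXiv:2612.20745, 2026.

\bibitem{Nill}
B.~Nill,
\emph{Classification of pseudo-symmetric simplicial reflexive polytopes},
in: Algebraic and geometric combinatorics, Contemp. Math. \textbf{423},
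Amer. Math. Soc., Providence, RI, 2006, 269--282.

\bibitem{OT}
H.~Ohsugi and A.~Tsuchiya,
\emph{Magic positivity for polar duals of pseudo-symmetric smooth Fano
polytopes},
arXiv:2610.06419, 2026.

\end{thebibliography}

\end{document}
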